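\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Xbar}{\overline X}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Small eigenvalues in genus zero]{On Zograf's theorem and small eigenvalues in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a hyperbolic sphere with $n\geq 3$ cusps and no Laplace eigenvalue in $]0,1/4[$ if and only if $n\leq 12$. This is the sharp form, for punctured spheres, of a theorem of Zograf from 1984. The proof combines perturbation theory with a bound for the first Fourier coefficients of a Hauptmodul.
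\end{abstract}
\maketitle

\section{Introduction}

Let $\G\subset \mathrm{PSL}_2(\R)$ be a cofinite Fuchsian group, and let
\begin{equation*}
\Delta=-y^2\left(\frac{\partial^2}{\partial x^2}+\frac{\partial^2}{\partial y^2}\right),\qquad d\mu=\frac{dx\,dy}{y^2}
\end{equation*}
be the Laplacian and the area form on $X=\G\backslash\HH$. By a \emph{small} eigenvalue we mean an eigenvalue of $\Delta$ on $L^2(X)$ in the open interval $]0,1/4[$. Selberg \cite{Selberg} conjectured that congruence groups have none.

For general groups the topology alone may force a small eigenvalue. Zograf \cite{Zograf} proved that there is one as soon as
\begin{equation}\label{zograf}
\mu(X)\geq 32\pi(g+1),
\end{equation}
where $g$ is the genus. A sphere with $n$ cusps has area $2\pi(n-2)$, so it has a small eigenvalue if $n\geq 18$. In the other direction, the principal congruence group $\G(5)$ gives a sphere with $12$ cusps and no small eigenvalue \cite{Huxley}. To our knowledge all the cases $13\leq n\leq 17$ have remained open. In this paper we settle them:

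\begin{theorem}\label{main}
Every cofinite Fuchsian group of genus zero with at least $13$ cusps has a small eigenvalue. For every $3\leq n\leq 12$ there is a torsion-free cofinite group of genus zero with $n$ cusps and no small eigenvalue.
\end{theorem}

So the largest area of a hyperbolic punctured sphere satisfying Selberg's bound is $20\pi$. It is attained by a congruence group, although the competing groups vary in continuous families and need not be arithmetic.

On a hyperbolic surface of genus zero no cusp form has a small eigenvalue (see \cite{Otal}). The eigenvalue in Theorem \ref{main} is therefore residual:

\begin{corollary}\label{poles}
Let $\G$ be a torsion-free cofinite group of genus zero with at least $13$ cusps. Then some Eisenstein series for $\G$ has a pole in $]1/2,1[$.
\end{corollary}

\begin{remark}
Zograf obtained (\ref{zograf}) by adapting the method of Hersch \cite{Hersch} and Yang \& Yau \cite{YangYau}. Hide \& Thomas \cite{HideThomas} have shown that if $g<an$ for a fixed $a$, then the number of small eigenvalues is of order $n$ as $n\to\infty$. Mondal \cite{Mondal} studied the set of surfaces without small eigenvalues in the moduli space $\mathcal M_{g,n}$, in particular for $(g,n)=(0,4)$. Theorem \ref{main} determines when this set is empty in genus zero.

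The Eisenstein series of a congruence subgroup have no poles in $]1/2,1[$ (see \cite[Theorem 11.3]{Iwaniec}). Hence Corollary \ref{poles} gives a spectral proof that torsion-free congruence subgroups of $\mathrm{PSL}_2(\Z)$ of genus zero have index at most $60$. This bound is known from Sebbar's classification \cite{Sebbar}.
\end{remark}

The proof of Theorem \ref{main} goes as follows. It suffices to treat a sphere $X$ with exactly $13$ punctures $p_j$. Let $u$ be a biholomorphic map from the compactification $\Xbar$ to the unit sphere $S^2\subset\R^3$, and let $dA=F\,d\mu$ be the pull-back of the round area form. Zograf uses the three coordinates of $u$ as test functions. These are bounded, whereas a residual eigenfunction with eigenvalue near $1/4$ grows almost like $\sqrt y$ in a cusp. To allow for this we multiply the coordinates by the ground state of the perturbed operator $\Delta+2F$. We write
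\begin{equation}\label{Lambda}
\Lambda(u)=\inf\operatorname{spec}(\Delta+2F).
\end{equation}
In Section \ref{perturbation} we use perturbation theory to prove the following criterion:

\begin{theorem}\label{criterion}
If $\Lambda(\tau\circ u)<1/4$ for every M\"obius transformation $\tau$ of $S^2$, then $X$ has a small eigenvalue.
\end{theorem}

To apply it we must know that the hyperbolic area is sufficiently concentrated near the punctures, as seen in the round metric. Let $q=e^{2\pi i z}$ be the standard parameter at the cusp $p_j$, and define the \emph{conformal radius} $r_j>0$ by
\begin{equation}\label{radius}
\abs{u-u(p_j)}\sim 2r_j\abs{q}\qquad\textrm{as } q\to 0.
\end{equation}
Thus $r_j$ is the modulus of the first Fourier coefficient of the Hauptmodul given by the stereographic coordinate centered at $u(p_j)$. The central estimate, proved in Section \ref{radii}, holds for every position of the punctures:

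\begin{theorem}\label{product}
For every sphere with $13$ punctures and every choice of $u$,
\begin{equation*}
\frac1{13}\sum_{j=1}^{13}\log r_j\leq \frac1{20}.
\end{equation*}
\end{theorem}

In Section \ref{conclusion} we construct an explicit test function and deduce from Theorem \ref{product} that $\Lambda(u)<1/4$. Punctures may cluster, and the horoballs and spherical caps that we use may overlap. Both estimates are arranged so that overlaps contribute with the favorable sign, and no case analysis is needed. In Section \ref{further} we give a cruder bound which is valid in every genus.

\section{The automorphic Laplacian and the cusps}\label{basics}

We collect here the standard material that we need. General references are \cite{Buser, Iwaniec}.

\subsection{The quadratic form}
For real $h$ in the Sobolev space $H^1(X)$ we put
\begin{equation*}
D(h)=\int_X\abs{\nabla h}^2d\mu,\qquad Q(h)=D(h)-\frac14\int_X h^2d\mu .
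\end{equation*}
The Dirichlet integral $D$ depends only on the conformal structure. The spectrum of $\Delta$ below $1/4$ is discrete and $0$ is a simple eigenvalue. By the min-max principle, $X$ has a small eigenvalue if and only if $Q$ is negative definite on a two-dimensional subspace of $H^1(X)$. Since $X$ is complete and points have capacity zero, the smooth functions whose support is compact and avoids a given finite set are dense in $H^1(X)$.

\begin{lemma}\label{monotone}
Let $X=\G\backslash\HH$ have genus zero, let $P$ be a set of at least three of its cusps, and give $X'=\Xbar\setminus P$ its complete hyperbolic metric. If $X'$ has a small eigenvalue, then so has $X$.
\end{lemma}

\begin{proof}
The form $Q$ of $X'$ is negative definite on a two-dimensional space. We may assume that this space consists of functions vanishing near all cusps and elliptic points of $X$. The Schwarz--Pick lemma for the holomorphic map $\HH\to X\subseteq X'$ gives $d\mu_{X'}\leq d\mu_X$. Hence the form $Q$ of $X$ is negative definite on the same space.
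\end{proof}

\subsection{Cusps and incomplete Eisenstein series}
Assume now that $\G$ is torsion-free, with cusps $p_1,\ldots,p_n$, $n\geq1$. Let $Z$ be the quotient of $\HH$ by $z\mapsto z+1$. A scaling matrix at $p_j$ induces a locally isometric covering $\sigma_j:Z\to X$. By \cite[Theorem 4.4.6]{Buser} it is injective on $\{y>1/2\}$, and the sets
\begin{equation*}
B_j=\sigma_j(\{y>1/2\})
\end{equation*}
are pairwise disjoint. Each of them has area $2$. We put $X_0=X\setminus\bigcup_j B_j$.

The zero Fourier coefficient at $p_j$ of a function $f$ on $X$ is
\begin{equation*}
[f]_j(y)=\int_0^1f(\sigma_j(x+iy))\,dx,\qquad y>0 .
\end{equation*}
For smooth $f$ it satisfies
\begin{equation}\label{ode}
y^2[f]_j''(y)=-[\Delta f]_j(y).
\end{equation}
For a function $\psi$ on $]0,\infty[$ which vanishes near $0$ we form the incomplete Eisenstein series, summed over all cusps,
\begin{equation*}
E_\psi(p)=\sum_{j=1}^n\ \sum_{z\in\sigma_j^{-1}(p)}\psi(\Im z).
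\end{equation*}
The sum is locally finite, and unfolding gives
\begin{equation}\label{unfold}
\int_XE_\psi f\,d\mu=\sum_{j=1}^n\int_0^\infty\psi(y)[f]_j(y)\frac{dy}{y^2}.
\end{equation}
The lifts of the $B_j$ to $\HH$ are disjoint horoballs, so the heights in two different terms of $E_\psi(p)$ have product at most $1/4$. Consequently
\begin{equation}\label{oneterm}
E_\psi(\sigma_jz)=\psi(y)\qquad\textrm{for $y$ sufficiently large.}
\end{equation}

\subsection{A cut-off}
For $T\geq e$ let $\chi_T(y)$ equal $1$ for $y\leq T$, equal $2-\log y/\log T$ for $T\leq y\leq T^2$, and vanish for $y\geq T^2$. If $k(y)=\sqrt y\,\chi_T(y)$, then $k'^2-k^2/(4y^2)=\chi_T\chi_T'+y\chi_T'^2$. Therefore
\begin{equation}\label{cutoff}
\int_b^\infty\left(k'(y)^2-\frac{k(y)^2}{4y^2}\right)dy=-\frac12+\frac1{\log T},\qquad 0<b\leq T.
\end{equation}

\section{Small eigenvalues and a perturbed Laplacian}\label{perturbation}

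We prove Theorem \ref{criterion} in a more general setting. In this section $X$ is a finite-area hyperbolic surface with cusps, of any genus, and $u=(u_1,u_2,u_3):\Xbar\to S^2$ is any non-constant holomorphic map. We define $dA=F\,d\mu$ and $\Lambda(u)$ as in the introduction. The function $F$ is smooth and bounded, and
\begin{equation}\label{sumsquares}
\sum_{i=1}^3u_i^2=1,\qquad \sum_{i=1}^3\abs{\nabla u_i}^2=2F.
\end{equation}
Since $F\geq0$, the essential spectrum of $\Delta+2F$ lies in $[1/4,\infty[$. So if $\Lambda(u)<1/4$, then $\Lambda(u)$ is a simple isolated eigenvalue with a positive eigenfunction, and $\Lambda(u)>0$.

\begin{proof}[Proof of Theorem \ref{criterion}]
For $\xi$ in the open unit ball of $\R^3$ let $\tau_\xi$ be a M\"obius transformation of the ball which takes $\xi$ to $0$. Every M\"obius transformation of $S^2$ is some $\tau_\xi$ followed by a rotation. Replacing $u$ by $\tau_\xi\circ u$ replaces $F$ by
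\begin{equation*}
F_\xi=\frac{(1-\abs{\xi}^2)^2}{\abs{u-\xi}^4}F .
\end{equation*}
The map $\xi\mapsto F_\xi\in L^\infty(X)$ is real analytic. In particular $\Lambda(\xi):=\Lambda(\tau_\xi\circ u)$ is continuous.

We claim that $\Lambda(\xi)\to0$ as $\abs{\xi}\to1$. Let $w\in S^2$ and $\epsilon>0$. By approximating the constant function we find $f$, compactly supported away from the finite set $u^{-1}(w)$, with $D(f)<\epsilon\int f^2d\mu$. As $\xi\to w$ the function $F_\xi$ tends to zero uniformly on the support of $f$. Hence $\Lambda(\xi)<2\epsilon$ for $\xi$ near $w$, which proves the claim.

The positive function $\Lambda(\xi)$ therefore attains a maximum $\Lambda$, and $\Lambda<1/4$ by hypothesis. After composing $u$ with a M\"obius transformation we may assume that the maximum is attained at $\xi=0$. Let $h>0$ be the corresponding eigenfunction, of norm one in $L^2(X)$. By analytic perturbation theory \cite[Chapter VII]{Kato} the simple eigenvalue $\Lambda(\xi)$ has partial derivatives at $0$, and
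\begin{equation}\label{firstvariation}
0=\frac{\partial\Lambda}{\partial\xi_i}(0)=2\int_Xh^2\,\frac{\partial F_\xi}{\partial\xi_i}\Big\vert_{\xi=0}d\mu=8\int_Xh^2u_i\,dA,\qquad i=1,2,3.
\end{equation}

Consider the bilinear form
\begin{equation*}
Q_\Lambda(f_1,f_2)=\int_X(\nabla f_1\cdot\nabla f_2-\Lambda f_1f_2)\,d\mu .
\end{equation*}
The eigenvalue equation says that $Q_\Lambda(h,f)=-2\int hf\,dA$ for $f\in H^1(X)$. Hence $Q_\Lambda(h,h)<0$, and $Q_\Lambda(h,hu_i)=0$ by (\ref{firstvariation}). By (\ref{sumsquares}),
\begin{equation*}
\sum_{i=1}^3Q_\Lambda(hu_i,hu_i)=Q_\Lambda(h,h)+2\int_Xh^2dA=0 .
\end{equation*}
So for some $i$ the form $Q_\Lambda$ is non-positive on the span of $h$ and $hu_i$. This span has dimension two, because $u_i$ is not constant. As $\Lambda<1/4$, the form $Q$ is negative definite on it.
\end{proof}

\begin{remark}
Products of a ground state with coordinate functions were used as test functions by Payne, P\'olya \& Weinberger \cite{PPW}. Equation (\ref{firstvariation}) takes the place of the balancing condition of Hersch \cite{Hersch}. The principle that Hersch's bound improves when the area measure is far from every round one is made quantitative by Karpukhin, Nahon, Polterovich \& Stern \cite{KNPS}.
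\end{remark}

\section{The conformal radii of the cusps}\label{radii}

In this section $X$ is a sphere with $n\geq3$ punctures and $u:\Xbar\to S^2$ is biholomorphic. We denote the area per cusp by
\begin{equation*}
\ell=\frac{\mu(X)}{n}=\frac{2\pi(n-2)}{n},\qquad\textrm{so that } 2<\ell<2\pi .
\end{equation*}

\begin{proposition}\label{general}
The conformal radii satisfy
\begin{equation*}
\frac1n\sum_{j=1}^n\log r_j\leq\frac{2\pi}{\ell}+\log\frac{\ell}{4\pi}+\frac{I_1+I_2+I_3-I_4}{2\pi-2},
\end{equation*}
where
\begin{align*}
I_1&=\frac{2\pi}{n}\log\frac{n\ell}{4\pi},\\
I_2&=\frac{\ell-2}{2}\log\frac{4\pi}{n(\ell-2)},\\
I_3&=(2\pi+2)\log\frac\ell2+\frac{4\pi}{\ell}-\ell-2\pi+2,\\
I_4&=\frac{4\pi}{n}\log\frac{n\ell^2}{16\pi^2}.
\end{align*}
\end{proposition}

We regard the cusps as point charges and spread each charge over a horoball. This is modeled on Onsager's lower bound for electrostatic energies \cite{Onsager}, in the form used by Lieb \& Narnhofer \cite{LN}. The remaining energy is estimated by Onofri's inequality \cite{Onofri}: for every $v\in H^1(S^2)$,
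\begin{equation}\label{onofri}
4\pi\log\left(\frac1{4\pi}\int_{S^2}e^{2v}dA\right)\leq D(v)+2\int_{S^2}v\,dA .
\end{equation}

\subsection{The conformal factor}
Write $d\mu=e^{2\omega}dA$, so that $F=e^{-2\omega}$. The two metrics have curvature $-1$ and $+1$, which gives
\begin{equation}\label{liouville}
\Delta\omega=-1-F.
\end{equation}
In the parameter $q=e^{2\pi iz}$ at $p_j$ the round length element is $2r_je^{\theta_j(q)}\abs{dq}$, where $\theta_j$ is smooth on the unit disc and $\theta_j(0)=0$. Since $\abs{dq}=2\pi e^{-2\pi y}\abs{dz}$, we have
\begin{equation}\label{asymptotics}
\omega(\sigma_jz)=2\pi y-\log(4\pi r_jy)-\theta_j(q).
\end{equation}
By (\ref{ode}) and (\ref{liouville}), the function $[\omega]_j(y)-2\pi y+\log(4\pi r_jy)$ has second derivative $[F]_j(y)/y^2$. By (\ref{asymptotics}) it tends to zero at infinity. Hence for all $y>0$
\begin{equation}\label{mean}
[\omega]_j(y)=2\pi y-\log(4\pi r_jy)+R_j(y),
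\end{equation}
where
\begin{equation*}
R_j(y)=\int_y^\infty(t-y)[F]_j(t)\frac{dt}{t^2}.
\end{equation*}

\subsection{Removing the singularities}
Let $y_0=1/\ell$ and
\begin{equation*}
\psi(y)=\begin{cases}2\pi(y-y_0)-\log(y/y_0)&\textrm{if } y\geq y_0,\\ 0&\textrm{if } y\leq y_0.\end{cases}
\end{equation*}
This function is non-negative and convex. Its second derivative is the sum of the measure $dy/y^2$ on $]1/2,\infty[$ and the positive measure
\begin{equation*}
\beta=(2\pi-\ell)\delta_{y_0}+\mathbf 1_{[y_0,1/2]}\frac{dy}{y^2},
\end{equation*}
which has total mass $2\pi-2$. We put
\begin{equation*}
v=\omega-E_\psi,\qquad b_j=\frac{2\pi}{\ell}+\log\frac{\ell}{4\pi r_j}.
\end{equation*}
By (\ref{oneterm}) and (\ref{asymptotics}) we have $v=b_j-\theta_j(q)$ near $p_j$. Hence $v$ extends to a Lipschitz function on $\Xbar$.

\begin{lemma}\label{energy}
We have
\begin{equation*}
D(v)+2\int_X v\,dA\leq(2\pi-2)\sum_{j=1}^nb_j+\int_X\omega\,dA-\int_{X_0}\omega\,d\mu+\int_{X_0}E_\psi\,d\mu .
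\end{equation*}
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(X)$. By (\ref{ode}) and (\ref{unfold}), the integral $\int E_\psi\,\Delta f\,d\mu$ is minus the integral of $\sum_j[f]_j$ against the measure $\psi''$. The part of this measure on $]1/2,\infty[$ contributes $-\sum_j\int_{B_j}f\,d\mu$. Combining this with (\ref{liouville}) we find
\begin{equation}\label{weak}
\int_X\nabla v\cdot\nabla f\,d\mu=\sum_{j=1}^n\int[f]_j\,d\beta-\int_{X_0}f\,d\mu-\int_Xf\,dA .
\end{equation}
The function $v$ is the limit, pointwise on $X$ and in the seminorm $D^{1/2}$, of a uniformly bounded sequence in $C_c^\infty(X)$. All the measures on the right of (\ref{weak}) are finite, so (\ref{weak}) holds for $f=v$.

Since all terms of $E_\psi$ are non-negative we have $[E_\psi]_j(y)\geq\psi(y)$. By (\ref{mean}) it follows that
\begin{equation*}
[v]_j(y)\leq b_j+R_j(y)\qquad\textrm{for } y\geq y_0 .
\end{equation*}
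Moreover $\int(t-y)_+\,d\beta(y)\leq\psi(t)$, because $\beta\leq\psi''$. Using (\ref{unfold}) we obtain
\begin{equation*}
\sum_{j=1}^n\int R_j\,d\beta\leq\sum_{j=1}^n\int_0^\infty\psi(t)[F]_j(t)\frac{dt}{t^2}=\int_XE_\psi\,dA=\int_X(\omega-v)\,dA .
\end{equation*}
The lemma follows by inserting these two bounds in (\ref{weak}) with $f=v$.
\end{proof}

\subsection{The bound for the radii}

\begin{proof}[Proof of Proposition \ref{general}]
We first estimate the three integrals on the right in Lemma \ref{energy}. We have $\int e^{2\omega}dA=n\ell$, so Jensen's inequality gives
\begin{equation*}
\int_X\omega\,dA\leq2\pi\log\frac{n\ell}{4\pi}=nI_1 .
\end{equation*}
Likewise $\int_{X_0}e^{-2\omega}d\mu\leq4\pi$ and $\mu(X_0)=n(\ell-2)$ give
\begin{equation*}
-\int_{X_0}\omega\,d\mu\leq\frac{n(\ell-2)}{2}\log\frac{4\pi}{n(\ell-2)}=nI_2 .
\end{equation*}
No point of height greater than $1/2$ lies over $X_0$. By (\ref{unfold}) and an integration by parts,
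\begin{equation*}
\int_{X_0}E_\psi\,d\mu\leq n\int_{y_0}^{1/2}\psi(y)\frac{dy}{y^2}=nI_3 .
\end{equation*}

For the left side of Lemma \ref{energy} we use that $1-\prod\alpha_i\leq\sum(1-\alpha_i)$ for numbers $\alpha_i\in[0,1]$. This gives $e^{-2E_\psi}\geq1-E_\phi$ with $\phi=1-e^{-2\psi}$. For $y\geq y_0$ we have $e^{-2\psi(y)}/y^2=\ell^2e^{-4\pi(y-y_0)}$. Hence
\begin{equation*}
\int_Xe^{2v}dA=\int_Xe^{-2E_\psi}d\mu\geq n\ell-n\int_{y_0}^\infty\phi(y)\frac{dy}{y^2}=\frac{n\ell^2}{4\pi}.
\end{equation*}
By (\ref{onofri}) the left side of Lemma \ref{energy} is therefore at least $nI_4$. We conclude that
\begin{equation*}
I_4\leq\frac{2\pi-2}{n}\sum_{j=1}^nb_j+I_1+I_2+I_3,
\end{equation*}
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
For $n=13$ we have $\ell=22\pi/13$, and
\begin{gather*}
\frac{2\pi}{\ell}+\log\frac{\ell}{4\pi}=\frac{13}{11}+\log\frac{11}{26}<0.3217,\\
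I_1<0.8240,\qquad I_2<-2.0443,\qquad I_3<0.8622,\qquad I_4>0.8163 .
\end{gather*}
The bound in Proposition \ref{general} is thus less than
\begin{equation*}
0.3217-\frac{1.1744}{2\pi-2}<0.048 .\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{conclusion}

The surface $\G(5)\backslash\HH$ is a sphere with $12$ cusps and has no small eigenvalue \cite{Huxley}. By Lemma \ref{monotone} the same holds for the surfaces obtained by filling in $12-n$ of its punctures, $3\leq n\leq 12$. This proves the second assertion.

For the first assertion Lemma \ref{monotone} reduces us to a sphere $X$ with $n=13$ punctures, so that $\mu(X)=22\pi$. Let $u:\Xbar\to S^2$ be an arbitrary biholomorphic map. By Theorem \ref{criterion} it is enough to show that $\Lambda(u)<1/4$, that is, to find $h\in H^1(X)$ with
\begin{equation}\label{goal}
Q(h)+2\int_Xh^2dA<0 .
\end{equation}

\subsection{The test function}
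We define
\begin{equation*}
a_j=\frac14\abs{u-u(p_j)}^2,\qquad t_j=\frac1{4\pi}\left(\frac1{10}-\log a_j\right),\qquad t_*=\max_jt_j .
\end{equation*}
For $0\leq a\leq1$ the cap $\{a_j\leq a\}$ has round area $4\pi a$, and the round gradient of $a_j$ has squared length $a_j(1-a_j)$. By (\ref{radius}),
\begin{equation}\label{tj}
t_j(\sigma_jz)=y+s_j+o(1)\quad\textrm{as }y\to\infty,\qquad s_j=\frac{1}{2\pi}\left(\frac1{20}-\log r_j\right).
\end{equation}
In the stereographic coordinate $\zeta$ centered at $u(p_j)$ we have $a_j=\abs{\zeta}^2/(1+\abs{\zeta}^2)$. It follows that $\Delta t_j=-F/(4\pi)$ on $X$. By (\ref{ode}) the function $[t_j]_j$ is convex, so it lies above its asymptote $y+s_j$. Theorem \ref{product} says that $\sum_js_j\geq0$. Hence
\begin{equation}\label{key}
\sum_{j=1}^n[t_j]_j(y)\geq ny\qquad\textrm{for all } y>0 .
\end{equation}

Let $c=72/25$ and consider the continuous non-decreasing function
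\begin{equation*}
H(t)=\begin{cases}1&\textrm{if } t\leq3/10,\\ t+7/10&\textrm{if } 3/10\leq t\leq1/2,\\ \sqrt{ct}&\textrm{if } t\geq1/2 .\end{cases}
\end{equation*}
Since $3c/10<1$ and $(t+7/10)^2-ct=(t-1/2)(t-49/50)$, we have
\begin{equation}\label{tangent}
H(t)^2\geq ct\qquad\textrm{for all } t\in\R .
\end{equation}
We put $H_T=H\chi_T$ and
\begin{equation*}
h=H_T(t_*).
\end{equation*}
This is a Lipschitz function with compact support in $X$.

\subsection{The integrals on the round sphere}
At almost every point $\nabla h$ equals the gradient of one of the functions $H_T(t_j)$. Computing their Dirichlet integrals in the round metric, we find
\begin{equation}\label{dirichlet}
\begin{split}
D(h)&\leq n\int_{3/10}^\infty\left(1-e^{1/10-4\pi t}\right)H_T'(t)^2dt\\
&\leq\frac n5+n\int_{1/2}^\infty H_T'(t)^2dt .
\end{split}
\end{equation}
Next, $h^2\leq1+\sum_j(H(t_j)^2-1)$. For $t\geq 3/10$ the set $\{t_j>t\}$ has round area $4\pi e^{1/10-4\pi t}$. Hence
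\begin{equation}\label{potential}
2\int_Xh^2dA\leq8\pi+nW,
\end{equation}
where
\begin{align*}
W&=8\pi\int_{3/10}^\infty e^{1/10-4\pi t}\,(H^2)'(t)\,dt\\
&=2e^{1/10}\left(\left(2+\frac1{2\pi}\right)e^{-6\pi/5}+\left(\frac{12}{25}-\frac1{2\pi}\right)e^{-2\pi}\right)<0.112 .
\end{align*}

\subsection{The hyperbolic integral}
By (\ref{tj}) there are constants $M$ and $Y_0\geq1$ such that for all $j$ and $y\geq Y_0$
\begin{equation*}
t_*(\sigma_jz)=t_j(\sigma_jz),\qquad\abs{t_j(\sigma_jz)-y}\leq M .
\end{equation*}
Fix $Y\geq Y_0$. Let $T\geq\max(Y,e)$ be so large that $t_*\leq T$ on the compact set $X\setminus\bigcup_j\sigma_j(\{y>Y\})$. On this set $h=H(t_*)$. In particular $h\geq1$ on $X_0$. For $1/2<y\leq Y$, the inequalities (\ref{tangent}) and (\ref{key}) give
\begin{equation*}
\sum_{j=1}^n[h^2]_j(y)\geq c\sum_{j=1}^n[t_j]_j(y)\geq ncy=nH_T(y)^2 .
\end{equation*}
The function $H_T^2$ has Lipschitz constant at most $2c$, so for $y>Y$ we have $[h^2]_j(y)\geq H_T(y)^2-2cM$. Since $X$ is the disjoint union of $X_0$ and the $B_j$, we obtain
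\begin{equation}\label{mass}
\int_Xh^2d\mu\geq\mu(X)-2n+n\int_{1/2}^\infty H_T(y)^2\frac{dy}{y^2}-\frac{2cMn}{Y}.
\end{equation}

We now combine (\ref{dirichlet}), (\ref{potential}) and (\ref{mass}), and evaluate the remaining integral by (\ref{cutoff}). The result is
\begin{equation*}
Q(h)+2\int_Xh^2dA\leq8\pi-\frac{\mu(X)}4+n\left(\frac15+\frac12-\frac c2+W\right)+\frac{cn}{\log T}+\frac{cMn}{2Y}.
\end{equation*}
The last two terms can be made arbitrarily small by choosing first $Y$ and then $T$ large. The other terms add up to
\begin{equation*}
\frac{5\pi}{2}-13\,(0.74-W)<7.855-13\cdot0.628<-0.3 .
\end{equation*}
This establishes (\ref{goal}), and with it Theorem \ref{main}.\qed

\section{Further remarks}\label{further}

\subsection{Higher genus}
Theorem \ref{criterion} was proved in every genus. Even without a bound for conformal radii, it shows that each cusp improves the inequality $\mu(X)\leq32\pi d$ given by the method of Yang and Yau.

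\begin{proposition}\label{anygenus}
Let $X$ be a finite-area hyperbolic surface with $n\geq1$ cusps and no small eigenvalue. If there is a holomorphic map $\Xbar\to S^2$ of degree $d\geq1$, then
\begin{equation*}
\mu(X)+\frac32n\leq(32\pi+3)d .
\end{equation*}
\end{proposition}

\begin{proof}
Let $u$ be any such map. For $y\geq1/2$ let $4\pi m_j(y)$ be the $dA$-measure of the part of $B_j$ above height $y$, and let $m_j=m_j(1/2)$. Then $\sum_jm_j\leq d$.

Suppose that $m_j\leq1/2$. We use the length--area argument of Dufresnoy \cite{Dufresnoy}. Let $L$ be the length of the image under $u$ of the horocycle at height $y$. It is at least the sum over $k\geq1$ of the perimeters of the sets in $S^2$ which are covered at least $k$ times by the region above this horocycle. A set of area $A$ in $S^2$ has perimeter at least $\sqrt{A(4\pi-A)}$, which is a subadditive function of $A$. Together with the Cauchy--Schwarz inequality this gives
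\begin{equation*}
-4\pi m_j'(y)\geq L^2\geq16\pi^2m_j(y)(1-m_j(y)).
\end{equation*}
Integrating, we find $m_j(y)\leq2m_je^{-4\pi(y-1/2)}$.

Put $h=\max(1,3y/2)^{1/2}\chi_T(y)$ on every $B_j$ with $m_j\leq1/2$, and $h=1$ elsewhere. For the constant function $1$, the left side of (\ref{goal}) equals $8\pi d-\mu(X)/4$. By (\ref{cutoff}), each modified cusp changes this value by at most
\begin{equation*}
-\frac38+12\pi\int_{2/3}^\infty m_j(y)\,dy+o(1)\leq-\frac38+\frac34m_j+o(1)
\end{equation*}
as $T\to\infty$, since $6e^{-2\pi/3}<3/4$. The other cusps change it by $0\leq-3/8+3m_j/4$. So if the asserted inequality failed, we would have $\Lambda(u)<1/4$ for all $u$ of degree $d$, and Theorem \ref{criterion} would produce a small eigenvalue.
\end{proof}

One may always take $d\leq\lfloor(g+3)/2\rfloor$. If $\mu(X)>20\pi(g+1)$, then $n\geq8g+13$, so that $\mu(X)+3n/2>74.8g+88.6$. For $g\geq2$ this exceeds $(32\pi+3)\lfloor(g+3)/2\rfloor$. With Theorem \ref{main} we conclude that a finite-area hyperbolic surface of genus $g\neq1$ has a small eigenvalue whenever
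\begin{equation*}
\mu(X)>20\pi(g+1).
\end{equation*}
The group $\G(5)$ shows that the constant cannot be lowered. In genus one Proposition \ref{anygenus} gives a small eigenvalue for $n\geq27$, and we do not know the exact threshold.

\subsection{Twelve cusps}
Our estimates do not identify the extremal surfaces. We do not know whether $\G(5)\backslash\HH$ is the only sphere with $12$ cusps and no small eigenvalue.

\end{document}
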